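# Next-to-leading order amplitude for the exclusive electroproduction of a photon pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $O(\alpha_s)$ correction to $\gamma^*N\to\gamma\gamma N$ at leading twist, for any virtuality $Q^2$, all photon helicities, and both vector and axial generalized parton distributions (GPDs). The one-loop divergences are exactly those of non-singlet GPD evolution. The dependence of the coefficient function on the parton momentum fraction is expressed through logarithms, dilogarithms and standard three-point functions. At $Q^2=0$ it reduces to four short formulas. Together with the known Compton form factors, the result completes the next-to-leading order amplitude of $eN\to e\gamma\gamma N$.

## I. Introduction

Virtual Compton scattering measures only the charge-conjugation even GPDs. Their C-odd partners can be reached by adding a third photon to the hard process, as in

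$$e(k)+N(P_1)\to e(k')+\gamma(k_1)+\gamma(k_2)+N(P_2),\tag{1}$$

with a large diphoton mass and a small momentum transfer to the nucleon.

Pedrak, Pire, Szymanowski and Wagner calculated photoproduction [1] and then reaction (1) [2] at Born order. Three mechanisms contribute to (1). The double Bethe-Heitler process involves only elastic form factors. The single Bethe-Heitler process, when its exchanged photon is hard, involves Compton form factors, which are known at next-to-leading order (NLO) [3]. The third is the QCD process

$$\gamma^*(q)+N(P_1)\to\gamma(k_1)+\gamma(k_2)+N(P_2),\tag{2}$$

whose NLO correction was left open in Ref. [2].

Grocholski et al. obtained this correction at $Q^2=0$ and found it to be large [4,5]. They gave the finite part for vector GPDs through two-dimensional integrals, which they evaluated by Monte Carlo methods. Qiu and Yu gave all-order factorization arguments for a class of $2\to3$ reactions that includes photoproduction [6]. The one-loop graphs of (2) also occur in $e^+e^-\to4$ partons [7], but there the quarks are not collinear and the infrared structure is different. To our knowledge, no NLO coefficient function for (2) has been given at $Q^2\ne0$. This is the case in which the Born amplitude has poles away from $x=\pm\xi$.

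Here we calculate it. Section II fixes the kinematics. Section III derives the one-loop amplitude, whose final form is Eq. (22), and gives its photoproduction and threshold limits. Section IV compares it with known results, and Section V concludes. The Appendix contains the spinor algebra and the remaining integrations.

## II. Kinematics

At leading twist the hard process receives a light-like momentum $P\simeq P_1-P_2$, directed along $+z$. With $Q^2=-q^2$ and $M^2=(k_1+k_2)^2$, we define

$$S=Q^2+M^2,\quad \rho=\frac{M^2}{S},\quad z=\frac{k_1\cdot P}{q\cdot P},\quad u=\frac{x+\xi}{2\xi},\quad \xi'=(2\rho-1)\xi.\tag{3}$$

A bar over a fraction means $\bar u=1-u$. The quark enters with momentum $uP$ and leaves with $-\bar uP$. The points $u=0,1,\rho,\bar\rho$ correspond to $x=-\xi,\xi,\xi',-\xi'$.

We take all photons as incoming and number them along the quark line. Thus $(q_1,q_2,q_3)$ runs over the six orderings of $(q,-k_1,-k_2)$. The invariants $\alpha_i=2q_i\cdot P$ are a permutation of $(S,-zS,-\bar zS)$ and sum to zero. For a real parameter $v$, set

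$$p_1=q_1+vP,\quad p_2=q_2,\quad p_3=q_3+\bar vP,\qquad s_i=p_i^2,\quad \sigma_i=\frac{s_i}{\alpha_i}.\tag{4}$$

Then $\partial_v\sigma_1=-\partial_v\sigma_3=1$ and $\sigma_1+\sigma_2+\sigma_3=\rho$. The prescription $s_i\to s_i+i0$ is always understood. We write

$$L_i=\ln\Big(-\frac{s_i}{\mu^2}-i0\Big),\quad l_i=\ln\Big(-\frac{\alpha_i}{\mu^2}-i0\Big),\quad \Lambda=\frac{s_3L_3-s_1L_1}{s_3-s_1}.\tag{5}$$

Let $V_\perp=V^1+iV^2$ and $w_i=q_{i\perp}/\alpha_i$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Momentum conservation leaves a single complex variable $\omega$:

$$w_j-w_i=\alpha_k\omega,\qquad \Pi\,|\omega|^2=\rho,\qquad \Pi=\alpha_1\alpha_2\alpha_3.\tag{6}$$

In the frame $q_\perp=0$, the ordering $(q,-k_1,-k_2)$ has $\omega=-k_{1\perp}/(z\bar zS^2)$. Odd permutations reverse its sign.

We choose the gauge $\varepsilon\cdot P=0$. The vectors $\varepsilon^\pm$ are orthogonal to the photon momentum and have transverse components $(1,\pm i)/2$. For the virtual photon we also need $\varepsilon^0=P$. The unit polarization vectors are $\sqrt2\,\varepsilon^\pm$ and, up to a gauge term, $(2Q/S)\,\varepsilon^0$. The label $h=\pm$ is the helicity of the photon regarded as outgoing.

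Let $C(u)$ be the coefficient function for right-handed quarks. By charge conjugation, the one for left-handed quarks is $C(\bar u)$. The amplitude of (2) is therefore

$$\mathcal M=-\frac{e^3}{2}\sum_qe_q^3\int du\;C(u)\big[F^q(x)+F^q(-x)+\tilde F^q(x)-\tilde F^q(-x)\big].\tag{7}$$

Here $F^q$ and $\tilde F^q$ are the usual light-cone matrix elements, containing $H,E$ and $\tilde H,\tilde E$ [8]. Gluon GPDs drop out by Furry's theorem. We expand

$$C=\sum_{\rm orderings}\big[T+a\,c\big],\qquad a=\frac{\alpha_sC_F}{4\pi}.\tag{8}$$

Reversing the quark line and reflecting the transverse plane gives the mirror relation

$$c^{-h_3,-h_2,-h_1}(q_1,q_2,q_3;u)=c^{h_1h_2h_3}(q_3,q_2,q_1;\bar u)\big|_{\omega\leftrightarrow\omega^*},\tag{9}$$

and the same relation for $T$.

## III. The QCD process

In Dirac strings a vector stands for its contraction with $\gamma^\mu$, and ${\rm tr}_R$ is the trace for right-handed quarks. We set $\delta_1=\delta_{h_1,-}$ and $\delta_3=\delta_{h_3,+}$.

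### A. The Born amplitude

One ordering gives

$$T(v)=-\frac{{\rm tr}_R[P\varepsilon_3p_3\varepsilon_2p_1\varepsilon_1]}{s_1s_3}=\frac{N}{s_1s_3},\tag{10}$$

taken at $v=u$. The numerator vanishes unless $\delta_1\delta_3=1$ (Appendix A). In that case

$$N=\omega\alpha_1^2\alpha_3,\quad-\omega^*\alpha_1\alpha_3^2,\quad-\alpha_1\alpha_3\qquad\text{for }h_2=+,\,-,\,0.$$

For example, if $\gamma^*$, $\gamma(k_1)$, $\gamma(k_2)$ have labels $+,-,+$, then

$$C_{\rm Born}=\frac{k_{1\perp}}{\bar zS}\,\frac1{u-i0}\Big[\frac1{\rho-u+i0}-\frac1{\bar u-i0}\Big].\tag{11}$$

This has the pole at $x=\xi'$ found in Ref. [2]. At $Q^2=0$ it collapses to a delta function at $x=\xi$, as in Ref. [1].

### B. The one-loop diagrams

We use the Feynman gauge, $d=4-2\epsilon$ and an anticommuting $\gamma_5$. Each ordering has eight diagrams: two self-energies, three vertices, two boxes and one pentagon. External self-energies are scaleless, and closed quark loops vanish by colour at this order.

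A gluon of momentum $l$ contributes $a\int[dl]\,\gamma_\mu\cdots\gamma^\mu/l^2$, where $[dl]=(\mu^2e^{\gamma_E})^\epsilon d^dl/(i\pi^{d/2})$. We omit the factor $a$ below.

As in the light-ray technique [9], we combine the gluon propagator with that of the adjacent external quark line. With $\ell=l+(u-v)P$,

$$\frac1{l^2(l+uP)^2}=\Big\langle\frac1{(\ell^2)^2}\Big\rangle_{\rm in},\qquad\frac1{l^2(l-\bar uP)^2}=\Big\langle\frac1{(\ell^2)^2}\Big\rangle_{\rm out},\tag{12}$$

$$\langle\,\cdot\,\rangle_{\rm in}=\frac1u\int_0^udv,\qquad\langle\,\cdot\,\rangle_{\rm out}=\frac1{\bar u}\int_u^1dv.$$

These integrals are oriented, so they hold for every real $u$. Functions outside the brackets are taken at $v=u$.

Define the loop momenta $K_2=\ell$, $K_3=\ell+p_1$, $K_1=\ell-p_3$, and the integrals

$$J[G]=\int\frac{[d\ell]\,G}{(K_2^2)^2K_1^2K_3^2},$$

$$\Phi=J\big[{\rm tr}_R(P\varepsilon_3K_1\varepsilon_2K_3\varepsilon_1)\big],\qquad\Psi=J\big[{\rm tr}_R(\ell\,\varepsilon_3K_1\varepsilon_2K_3\varepsilon_1)\big].\tag{13}$$

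The boxes and the pentagon will reduce to $\Phi$ and $\Psi$. We use Feynman parameters $y_i\geq0$ with $\sum y_i=1$ and measure $d^2y=dy_1dy_3$, and we set

$$\mathcal F=y_2y_3s_1+y_3y_1s_2+y_1y_2s_3,\qquad[\![G]\!]=\int d^2y\,\frac G{\mathcal F},\qquad\mathcal L=\int d^2y\,\ln\frac{-\mathcal F}{\mu^2}.$$

**Self-energies.** Their sum is $T\,(L_1+L_3-2-2/\epsilon)$.

**Outer vertices.** On the incoming line we use

$$(\ell+vP)\gamma^\mu P=2vP^\mu P+\ell\gamma^\mu P.\tag{14}$$

The integrals needed are

$$\int\frac{[d\ell]\,K_3^\mu}{(\ell^2)^2K_3^2}=\frac{p_1^\mu}{s_1}\Big(L_1-1-\frac1\epsilon\Big),\qquad\int\frac{[d\ell]\,\ell^\mu K_3^\nu}{(\ell^2)^2K_3^2}=\frac{g^{\mu\nu}}4\Big(\frac1\epsilon+2-L_1\Big)-\frac{p_1^\mu p_1^\nu}{2s_1}.$$

With $p_1\varepsilon_1p_1=2(p_1\cdot\varepsilon_1)p_1-s_1\varepsilon_1$, the vertex of photon 1 becomes

$$T\Big\langle\frac{2v}{\sigma_1}\Big(L_1-1-\frac1\epsilon\Big)+\frac1\epsilon-L_1-1\Big\rangle_{\rm in}-\frac{\delta_{h,(0-+)}}{\sigma_3}\Big\langle\frac1{\sigma_1}\Big\rangle_{\rm in}.\tag{15}$$

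The last term comes from $p_1\cdot\varepsilon^0\neq0$. The vertex of photon 3 is the mirror image of (15).

**Middle vertex.** Appendix A gives

$$T\Big(\frac1\epsilon-2-2\mathcal L-2\alpha_2[\![R]\!]\Big),\tag{16}$$

where $R=\bar y_3(y_2\sigma_1+\bar y_1\sigma_2)$, $\bar y_1(y_2\sigma_3+\bar y_3\sigma_2)$, $\rho\,\bar y_1\bar y_3$ for $h_2=+,-,0$.

**Boxes.** Take the box on the incoming line. Since $P\varepsilon_3p_3P=\alpha_3P\varepsilon_3$, the first term of (14) gives $-2v\Phi/\sigma_3(u)$.

The second term is finite, so we may use the four-dimensional identity

$$\gamma_\mu K_1\varepsilon_2K_3\varepsilon_1\ell\gamma^\mu=-2\,\ell\varepsilon_1K_3\varepsilon_2K_1.$$

Reversing the trace then produces $\Psi$, with $\varepsilon_3$ replaced by $-p_3\varepsilon_3P$. On a right-handed line this matrix equals $\alpha_3\delta_3\varepsilon_3$ (Appendix A). The two boxes are therefore

$$-\frac{2\delta_3}{\sigma_3}\langle v\Phi+\Psi\rangle_{\rm in}-\frac{2\delta_1}{\sigma_1}\langle\bar v\Phi-\Psi\rangle_{\rm out}.\tag{17}$$

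**Pentagon.** We use $\gamma^\mu P\gamma_\mu=-2(1-\epsilon)P$ and the identity of Ref. [4],

$$(l+uP)\,P\,(l-\bar uP)=(l+uP)^2\,(l-\bar uP)-(l-\bar uP)^2\,(l+uP).$$

Each term cancels one propagator, and (12) gives

$$2(1-\epsilon)\big[\langle v\Phi+\Psi\rangle_{\rm in}+\langle\bar v\Phi-\Psi\rangle_{\rm out}\big].\tag{18}$$

**The integrals $\Psi$ and $\Phi$.** Let $A_k=y_j\alpha_i-y_i\alpha_j$ and $E_k=y_j\sigma_i-y_i\sigma_j$. Appendix A gives

$$\Psi=\int d^2y\;y_2\Big(\frac f{\mathcal F^2}+\frac g{\mathcal F}\Big).\tag{19}$$

The polynomials $f$ and $g$ are listed in the table. Its cyclic permutations cover every helicity configuration.

| $(h_i,h_j,h_k)$ | $f$ | $g$ |
|---|---|---|
| $+++$ | $\Pi^2\omega^3y_1y_2y_3$ | $0$ |
| $---$ | $\Pi^2\omega^{*3}y_1y_2y_3$ | $0$ |
| $++-$ | $\omega\alpha_j\alpha_ky_iE_iA_j$ | $\omega\alpha_k(y_i\alpha_j-A_j)$ |
| $--+$ | $\omega^*\alpha_i\alpha_ky_jE_jA_i$ | $\omega^*\alpha_k(y_j\alpha_i+A_i)$ |
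| $++0$ | $\Pi\alpha_k\omega^2y_iy_jA_j$ | $0$ |
| $--0$ | $\Pi\alpha_k\omega^{*2}y_iy_jA_i$ | $0$ |
| $+-0$ | $E_kA_iA_j$ | $A_i+A_j$ |
| $-+0$ | $\rho\,\alpha_ky_iy_jA_k$ | $-A_k$ |

The function $\Phi$ vanishes unless $\delta_1\delta_3=1$. Its numerator is then

$$f_0=\omega\alpha_1\alpha_3y_2A_3,\quad\omega^*\alpha_1\alpha_3y_2A_1,\quad A_1A_3\qquad\text{for }h_2=+,\,-,\,0.$$

It diverges at $y_2=1$, where $f_0=N$. We add and subtract the same integral with $s_2=0$ and $f_0\to Ny_2$, which is elementary. This gives $\Phi=-T/\epsilon+\varphi$, with

$$\varphi=T\,(L_1+L_3-\Lambda)+\int d^2y\Big[\frac{y_2f_0}{\mathcal F^2}-\frac N{(y_3s_1+y_1s_3)^2}\Big].\tag{20}$$

There are no further divergences. A real photon has $p_i\varepsilon_ip_i=-s_i\varepsilon_i$. For $i=2$ this removes the collinear singularity at $y_2=0$. For $i=1,3$ it leaves only integrable logarithms in $v\Phi+\Psi$ at $v=0$ and in $\bar v\Phi-\Psi$ at $v=1$. The expansion in $\epsilon$ can thus be made under the $v$ integrals.

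### C. Factorization and the coefficient function

The Born term obeys

$$\frac{T(v)-T(u)}{u-v}=\frac{T(u)}{\sigma_1(v)}-\frac{T(v)}{\sigma_3(u)}.$$

The two terms on the right are those multiplying the poles of the outer vertex and of the box. Hence the poles of the eight diagrams add up to $-(V\otimes T)/\epsilon$, where

$$V\otimes T=2\Big\langle v\Big[T(v)+\frac{T(v)-T(u)}{u-v}\Big]\Big\rangle_{\rm in}+2\Big\langle\bar v\Big[T(v)+\frac{T(v)-T(u)}{v-u}\Big]\Big\rangle_{\rm out}-T(u).\tag{21}$$

This is the one-loop non-singlet evolution kernel [8], with $dF/d\ln\mu^2=aV\otimes F$, acting on $T$. The $\overline{\rm MS}$ definition of the GPDs therefore removes the pole, for each ordering and each helicity configuration. What remains is

$$\boxed{\begin{aligned}c={}&T\Big\{L_1+L_3-6-2\mathcal L-2\alpha_2[\![R]\!]+\Big\langle\frac{2v(L_1-1)}{\sigma_1}-L_1\Big\rangle_{\rm in}+\Big\langle\frac{2\bar v(L_3-1)}{\sigma_3}-L_3\Big\rangle_{\rm out}\Big\}\\&+2\Big(1-\frac{\delta_3}{\sigma_3}\Big)\langle v\varphi+\Psi\rangle_{\rm in}+2\Big(1-\frac{\delta_1}{\sigma_1}\Big)\langle\bar v\varphi-\Psi\rangle_{\rm out}+2\langle vT\rangle_{\rm in}+2\langle\bar vT\rangle_{\rm out}\\&-\frac{\delta_{h,(0-+)}}{\sigma_3}\Big\langle\frac1{\sigma_1}\Big\rangle_{\rm in}-\frac{\delta_{h,(-+0)}}{\sigma_1}\Big\langle\frac1{\sigma_3}\Big\rangle_{\rm out}.\end{aligned}}\tag{22}$$

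The terms $\langle vT\rangle$ and $\langle\bar vT\rangle$ come from the factor $\epsilon$ in (18). Equations (7), (8), (19), (20) and (22) give the complete NLO amplitude. Appendix B integrates $\varphi$ and $\Psi$ over $v$; the other averages are elementary.

It remains to check that the convolution (7) exists. For $s_2=0$, Appendix B shows that $c$ is singular only where $s_1$ or $s_3$ vanishes. For $s_2=-Q^2$, the three-point functions have one further Landau surface, the zero of the Källén function $\lambda(s_1,s_2,s_3)$. It can be reached only for $s_1,s_3\le0$, where $\mathcal F$ does not vanish inside the integration region, so it gives no singularity.

The zeros of $s_1$ and $s_3$ never coincide, because $\sigma_1+\sigma_3$ equals $\rho$ or $1$. Each singularity, at $x=\pm\xi$ or $\pm\xi'$, is thus at most a simple pole times logarithms, with a definite $i0$. No pinch occurs, and (7) converges for Hölder-continuous GPDs.

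### D. The photoproduction limit

At $Q^2=0$ every ordering has $s_2=0$, $\sigma_1=u$ and $\sigma_3=\bar u$. Define

$$Y=\alpha_2\sigma_1\frac{\Lambda-L_1-1}{s_3-s_1},\qquad D(v)=\alpha_2\int_0^vdv'\,\frac{L_3-L_1}{s_3-s_1}.\tag{23}$$

The function $D$ is a difference of dilogarithms (Appendix B). Between $v=0$ and $v=1$:

- $\Lambda$ runs from $l_3$ to $l_1$;
- $Y$ runs from $0$ to $\alpha_2/\alpha_1$;
- $D$ runs from $0$ to $-\frac12[(l_1-l_3)^2+\pi^2]$.

Inserting the primitives (B2) into (22), we find

$$\begin{aligned}c^{-++}={}&\frac{\omega\alpha_1}{\sigma_1}\big[L_1^2-l_1^2+3l_1-9+2(l_3-\Lambda)\big]+\frac{\omega\alpha_2}{\sigma_1}\big[1+2(L_3-\Lambda)\big]\\&+\frac{\omega\alpha_1}{\sigma_3}\big[L_3^2-l_3^2+3l_3-9+2(l_1-\Lambda)-2D\big],\\c^{++-}={}&\frac\omega u\big[\alpha_3(\Lambda-l_3)+\alpha_1Y\big]+\frac\omega{\bar u}\big[\alpha_3(\Lambda-l_1)+\alpha_1Y-\alpha_2\big],\\c^{+-+}={}&-\frac\omega{\sigma_3}\Big[\alpha_2+(\alpha_2-2\alpha_3)(l_1-l_3)+\frac{\alpha_3^2}{\alpha_2}\big((l_1-l_3)^2+\pi^2\big)\Big],\\c^{+++}={}&-\frac{\alpha_2\,\omega^2}{\omega^*\sigma_3}.\end{aligned}\tag{24}$$

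The other four configurations follow from (9). These formulas give the finite part, which Ref. [5] integrated numerically, in closed form. They also include the axial GPDs.

### E. The pole at $x=\pm\xi'$

Take $Q^2>0$, the helicities of (11), and $u\to\rho$. Only the two orderings with the virtual photon last have a pole there. Set

$$L=\ln\Big(\frac{S(u-\rho)}{\mu^2}-i0\Big),\qquad L_Q=\ln\frac{Q^2}{\mu^2},\qquad L_M=\ln\frac{M^2}{\mu^2}-i\pi.$$

The vertex of the virtual photon contributes $L^2-2L-L_Q^2+3L_Q-4$ times the Born pole. The boxes and the pentagon require (B2) between $v=0$ and $v=\rho$. The end values are those listed below (23), with $l_i\to l_i+\ln\rho$. Adding all diagrams gives, up to terms that are only logarithmically singular,

$$C\simeq\frac{k_{1\perp}}{\bar zM^2}\,\frac{1+a\big[2L^2-3L-L_Q^2+3L_Q-L_M^2+3L_M-8+B(z)\big]}{\rho-u+i0},\tag{25}$$

$$B(z)=\ln z\,(\ln z+2\pi i)+\Big(1+\frac2z\Big)(\ln\bar z+i\pi)+\frac{\ln\bar z\,(\ln\bar z+2\pi i)}{z^2}.$$

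The pole at $x=-\xi'$ follows from (9). The spacelike and timelike scales thus enter through separate Sudakov terms, and only the timelike one brings a $\pi^2$ enhancement.

## IV. Comparison with known results

**Photoproduction.** At $Q^2=0$, Eq. (21) becomes $T\,(3+2\bar u\ln u+2u\ln\bar u)$, which is the divergence in Eq. (39) of Ref. [4]. Equation (15) becomes $T(L_1-4-1/\epsilon)$, which is their Eq. (28).

**Compton scattering.** With two photons, the steps of Section III B give $\Phi=(L_1-1-1/\epsilon)/\sigma_1$ for the helicities that have a Born term, and $\Psi=(1/\epsilon+1-L_1)/2$. Take photon 1 real and $\mu=Q$. The two helicity configurations then yield

$$\frac{\ln^2u-9}u-\frac{2\ln u}{\bar u}\qquad\text{and}\qquad-\frac{\ln u}{\bar u}.$$

Their sum and difference are the known vector and axial NLO coefficient functions [3]. This confirms that our treatment of $\gamma_5$ gives the standard $\overline{\rm MS}$ scheme.

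**Threshold factorization.** In double deeply virtual Compton scattering, the pole is multiplied by a jet function and two quark form factors [10]. At one loop this gives the bracket of (25) with $-9$ in place of $-8+B$. For our process the timelike form factor should be replaced by the amplitude of $q\bar q\to\gamma\gamma$. The quantity $1+B$ must then be the difference between the one-loop corrections to these two amplitudes.

Averaging over the two photon helicity configurations, whose Born weights are $z^2$ and $\bar z^2$, we obtain

$$\overline{{\rm Re}\,(1+B)}=1+\frac{(1+z^2)\ln^2z+\bar z(3-z)\ln z+(z\leftrightarrow\bar z)}{z^2+\bar z^2}.\tag{26}$$

This equals $(2/C_F)\big(H_q^{\gamma\gamma(1)}-H_q^{DY(1)}\big)$, where $H_q^{\gamma\gamma(1)}$ and $H_q^{DY(1)}$ are the known diphoton and Drell-Yan hard coefficients [11]. The agreement tests the finite parts of the vertices, boxes and pentagon at $Q^2\ne0$.

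## V. Conclusion

We have derived the leading-twist NLO amplitude of $\gamma^*N\to\gamma\gamma N$ for arbitrary $Q^2$.

- Collinear factorization holds at one loop for transverse and longitudinal virtual photons, and for all four chiral-even quark GPDs.
- The coefficient function is given by (22), and its photoproduction limit by (24).
- The correction to the poles at $x=\pm\xi'$, which probe the C-odd GPDs away from $x=\pm\xi$, is given by (25).

All three mechanisms of reaction (1) are now available at order $\alpha_s$. We have not evaluated cross sections numerically, and we have not addressed higher twists or factorization beyond one loop.

## Appendix

### A. Spinor techniques

For a vector $V$, let $\alpha=2V\cdot P$, let $\beta$ be its component along $P$, and let $V_{\bar\perp}=V^1-iV^2$. Then ${\rm tr}_R$ is the trace of an alternating product of the matrices

$$\hat V=\begin{pmatrix}\beta&V_{\bar\perp}\\V_\perp&\alpha\end{pmatrix},\qquad\tilde V=\begin{pmatrix}\alpha&-V_{\bar\perp}\\-V_\perp&\beta\end{pmatrix},$$

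starting with a hat. With $n=(0,1)^T$ and $m_i=(1,-w_i)^T$, the polarization vectors have rank one:

$$\tilde\varepsilon_i^+=-m_in^T,\qquad\tilde\varepsilon_i^-=-n\,m_i^\dagger,\qquad\tilde\varepsilon^0=nn^T.\tag{A1}$$

Direct multiplication gives $-\tilde p_3\hat\varepsilon_3\tilde P=\alpha_3\delta_3\tilde\varepsilon_3$.

By (A1), each trace is a product of one matrix element for each quark line. For a real vector with $w=V_\perp/\alpha$, these are

$$\begin{aligned}n^T\hat Vn&=\alpha,&n^T\hat Vm_i&=\alpha(w-w_i),\\m_j^\dagger\hat Vn&=\alpha(w-w_j)^*,&m_j^\dagger\hat Vm_i&=V^2/\alpha+\alpha(w-w_j)^*(w-w_i).\end{aligned}\tag{A2}$$

After the Feynman shift, the line from vertex $i$ to vertex $j$ carries $K_k=\kappa+y_jp_i-y_ip_j$. At $\kappa=0$, Eqs. (6) and (A2) give its factor:

| $(h_i,h_j)$ | $++$ | $--$ | $-+$ | $+-$ |
|---|---|---|---|---|
| factor | $-y_i\alpha_j\alpha_k\omega$ | $-y_j\alpha_i\alpha_k\omega^*$ | $A_k$ | $E_k$ |

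A label $0$ counts as $-$ in the first position and as $+$ in the second. The product of the three factors, with a sign $-1$ for each transverse photon, is $f$.

In $J$, a term $\kappa^\mu\kappa^\nu$ integrates to $\frac12g^{\mu\nu}\int d^2y\,y_2/\mathcal F$. Replacing $\kappa^\mu\kappa^\nu$ by $g^{\mu\nu}$ turns $(r_1^T\hat\kappa c_1)(r_2^T\hat\kappa c_2)$ into $2\det(r_1,r_2)\det(c_1,c_2)$. Summing over the three pairs of lines gives $g$, and hence (19).

In $\Phi$ the line $K_2$ is replaced by $P$, whose factor is $\delta_1\delta_3$. The two remaining lines have zero contraction. This gives $f_0$, and setting $y_2=1$ gives $N$.

In the middle vertex the $\kappa\kappa$ term is proportional to $\gamma_\mu\gamma_\nu\varepsilon_2\gamma^\nu\gamma^\mu=4(1-\epsilon)^2\varepsilon_2$. It yields $T(1/\epsilon-2-2\mathcal L)$. Reversing the trace, as for the box, turns the remaining term into

$$\frac{2\delta_1\delta_3}{\sigma_1\sigma_3}\,[\![\,m_1^\dagger\hat K_1\tilde\varepsilon_2\hat K_3m_3\,]\!]$$

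at $\kappa=0$. From (A2),

$$m_1^\dagger\hat K_1m_2=y_2\sigma_1+\bar y_1\sigma_2,\qquad m_1^\dagger\hat K_1n=\alpha_2\alpha_3\omega^*\bar y_1,\qquad n^T\hat K_3m_3=\alpha_1\alpha_2\omega\bar y_3.$$

These expressions and their mirror images give (16).

### B. Integration over $v$

A prime denotes $\partial_v$. Configurations that are not listed follow from (9) with $u\to v$. Under this relation $\varphi$ is even and $\Psi$ is odd.

**Real photon in the middle.** Put $y_1=\bar y_2r$ and $y_3=\bar y_2\bar r$. Then $\mathcal F=y_2\bar y_2W$ with $W=\bar rs_1+rs_3$, and the $y_2$ integrands are polynomials.

Writing $\int$ for $\int_0^1dr$, we have $\Lambda=L_1+s_3\int1/W=L_3+s_1\int1/W$ and $Y=\alpha_2\sigma_1\int\bar r/W$. Differentiation gives

$$\begin{gathered}\alpha_2\!\int\!\frac1W=D',\qquad\int\!\frac{\alpha_1+r\alpha_2}W=\Lambda',\qquad\alpha_2\alpha_3\rho\!\int\!\frac{r\bar r}{W^2}=Y',\\\alpha_1\alpha_3\rho\!\int\!\frac{\bar r}{W^2}=(L_1-\Lambda)',\qquad\alpha_1\alpha_3\rho\!\int\!\frac r{W^2}=(\Lambda-L_3)'.\end{gathered}\tag{B1}$$

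We also use $s_1\int\bar r/W^2=\int r/W$ and its mirror image. The integrals (19) and (20) then become

$$\begin{aligned}2\Psi^{+++}&=(\alpha_1\omega^2/\omega^*)\,Y',\\2\Psi^{++-}&=\omega\,[\alpha_3\Lambda+\alpha_1Y]',\\2\Psi^{-++}&=\omega\alpha_1[3\Lambda+Y+2(\alpha_3-\alpha_1)D/\alpha_2]',\\2\Psi^{+-+}&=\omega\,[(\alpha_2-2\alpha_3)\Lambda+\alpha_1Y-2\alpha_3^2D/\alpha_2]',\\2\Psi^{0+-}&=-[\Lambda+(\alpha_1/\alpha_3)(\Lambda-L_1+Y)]',\\2\Psi^{0-+}&=[3\Lambda-2L_1+(\alpha_1/\alpha_3)(\Lambda-L_1-Y)+2\alpha_3D/\alpha_2]',\\2\Psi^{0++}&=-(\alpha_1\omega/\alpha_3\omega^*)\,[\Lambda-L_1+Y]',\\2\Psi^{0--}&=\alpha_1^2\alpha_3\omega^{*2}\,[Y/\sigma_1]',\\\sigma_1\varphi^{-++}&=\omega\,[\alpha_3(\Lambda-L_3)-\alpha_1L_3^2/2-2\alpha_1\alpha_3D/\alpha_2]',\\\sigma_3\varphi^{-++}&=\omega\alpha_1[\Lambda-L_1+L_1^2/2+(\alpha_3-\alpha_1)D/\alpha_2]'.\end{aligned}\tag{B2}$$

Both $v$ and $\bar v$ are linear combinations of $\sigma_1$ and $\sigma_3$, so the last two lines suffice for (22). For $h_2=+$ the middle vertex contains

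$$-2\mathcal L-2\alpha_2[\![R]\!]=3-\Lambda+Y-2(\alpha_2/\alpha_1)(\Lambda-L_3).$$

For $\alpha_1,\alpha_3<0$ and $\sigma_1,\sigma_3>0$,

$$D={\rm Li}_2\Big(\frac{s_3-s_1}{\rho\alpha_3}\Big)-{\rm Li}_2\Big(\frac{s_1-s_3}{\rho\alpha_1}\Big)+{\rm const}.$$

Equation (23) fixes the constant and the continuation to other signs.

**Virtual photon in the middle.** Now $\sigma_1=v$ and $\sigma_3=\bar v$. The functions $\mathcal L$ and $[\![\,\cdot\,]\!]$ are standard one-loop three-point functions [12]. Since $\mathcal F'=-y_2A_2$, Eq. (19) gives at once

$$\Psi^{++-}=\omega\alpha_3\big(\mathcal L+\alpha_2[\![y_1E_1]\!]\big)',\qquad\Psi^{+0-}=\big(\mathcal L+\alpha_2\rho[\![y_1y_3]\!]\big)'.\tag{B3}$$

For $h_1=-$ and $h_3=+$ we return to momentum space and define

$$a_k=2K_k\cdot P,\qquad X=n^T\hat K_3m_2,\qquad \mathcal E=m_1^\dagger\hat K_3m_3,\qquad \eta=s_3-s_1+\sigma_2(\alpha_3-\alpha_1).$$

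Then $\Phi^{-++}=-J[Xa_3]$. The combination $v\Phi+\Psi$ equals $-J[\mathcal EXa_3]$ for $h_2=+$ and $J[\mathcal Ea_1a_3]$ for $h_2=0$. Expressing scalar products through propagators gives

$$\begin{aligned}\alpha_1\mathcal E&=K_3^2-K_2^2+(\rho-\sigma_1)a_2+\alpha_1\rho+\alpha_1\alpha_2\omega X^*,\\\alpha_2XX^*&=a_3K_1^2-a_1K_3^2-\sigma_2a_1a_3,\\-\alpha_2(\omega^*X+\omega X^*)&=\rho+\sigma_2+\frac{K_3^2}{\alpha_1}+\frac{K_1^2}{\alpha_3}+\frac{\alpha_2K_2^2+\eta a_2}{\alpha_1\alpha_3}.\end{aligned}\tag{B4}$$

We substitute $a_3=a_2+\alpha_1$ and $a_1=a_2-\alpha_3$. Terms containing $a_2$ are total derivatives, because integration by parts gives $J[a_2G]=\partial_vJ[K_2^2G]$ for $G=G(K_1,K_3)$.

Since $J[\omega^*X]=J[\omega X^*]$, the identities (B4) reduce the other terms to bubble integrals and to

$$J[1]=\frac{L_1+L_3-L_2-1/\epsilon}{s_1s_3}.$$

The bubbles are the vector integral of Section III B, $J[K_1^2]=(L_1-1/\epsilon)/s_1$, and their mirror images.

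Let $\hat A=\bar y_3\alpha_1-\bar y_1\alpha_3$, and let $\Theta$ be the dilogarithmic primitive of $(L_3-L_2)/\sigma_1+(L_1-L_2)/\sigma_3$. The result is

$$\begin{aligned}(v\varphi+\Psi)^{-0+}&=\Big[\tfrac12\big(L_3^2-\Theta-(s_1+s_3-s_2)[\![1]\!]\big)+[\![(E_2+v)\hat A]\!]-\mathcal L\Big]',\\(v\varphi+\Psi)^{-++}&=\omega\alpha_1\Big[L_1+\tfrac12\big(\Theta-L_3^2+\eta[\![1]\!]\big)+[\![\alpha_3y_2(E_2+\rho)+\sigma_2\hat A]\!]+\mathcal L\Big]',\\\varphi^{-++}&=\omega\alpha_1\Big[\tfrac12(L_1^2-L_3^2)+\Theta+\frac{\eta[\![1]\!]-\Theta}{2\rho}+\alpha_3[\![y_2]\!]\Big]'.\end{aligned}\tag{B5}$$

The combination $\bar v\varphi-\Psi$ follows by subtraction for $h_2=+$ and from (9) for $h_2=0$. As $Q^2\to0$, $\Theta+\eta[\![1]\!]$ tends to $2D$ up to a constant, and the last two lines of (B5) reproduce (B2).

Finally, for $h_1=h_3=+$, Eq. (22) reduces to

$$c=-\frac2{\sigma_3}\int_0^1dv\,\Psi.$$

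This is a pure pole in $x$. We leave its $x$-independent residue as the convergent integral of (19).
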